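\documentclass[twoside]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Diff}{\mathrm{Diff}}

\title{Universal dynamics in Becker-D\"oring equations\\ with atomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a dichotomy for the finite, closed Becker-D\"oring system in which the largest clusters are atomized into monomers. It holds for rates near the classical ones and a large maximal size, and the threshold is the critical mass of the Becker-D\"oring equations. Below this mass, every solution converges to a unique equilibrium. At and above it, an arbitrarily small relative change of the evaporation rates produces an attracting invariant manifold whose first-return map approximates any prescribed diffeomorphism of any closed manifold. The same is true near unit rates when the mass is large. In particular, the system can have any finite number of stable limit cycles, and it can have robust chaotic attractors.
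\end{abstract}

\medskip\noindent
{\it Keywords.} nucleation, shattering, critical mass, chaos, metastability

\noindent
{\it Mathematics Subject Classification.} 34C28, 34C45, 37D10, 82C26

\section{Introduction}

Coagulation-fragmentation equations govern the number densities $n_\ell(t)$ of clusters made of $\ell$ identical units, when clusters merge and split according to the law of mass action. If the rates are in detailed balance, a free energy decreases along solutions. Much of the theory of long-time behavior rests on this fact, from the work of Aizenman and Bak \cite{AB} and Ball, Carr and Penrose \cite{BCP} to quantitative results such as \cite{CL}.

Far less is known when detailed balance fails. Convergence to equilibrium has been proved for small mass by Fournier and Mischler \cite{FM}, and for perturbations of constant kernels by Bhattacharya and Throm \cite{BT}. Pego and Vel\'azquez \cite{PV} asked whether the structure of these reaction networks forces convergence. They answered by exhibiting Hopf bifurcations in a Becker-D\"oring system with unit rates and one added atomization reaction. They left the stability of the periodic solutions open. Budzinskiy, Matveev and Krapivsky \cite{BMK} later observed that no aggregation-fragmentation system with more than one limit cycle was known, and they listed finding chaos among the main challenges of the subject.

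We determine here how much the network of \cite{PV} restricts the dynamics when the rates are close to those of classical nucleation theory. Below the critical mass it forces convergence. From the critical mass on, every robust behavior of a diffeomorphism occurs in the return map of an attractor.

The system is the following. A cluster of size $\ell<M$ gains monomers at rate $a_\ell n_1$, and a cluster of size $\ell\ge2$ loses them at rate $b_\ell$. A cluster of size $M$ also breaks into $M$ monomers at rate $K>0$. In terms of the fluxes
\begin{equation}\label{e:J}
J_\ell=a_\ell n_1n_\ell-b_{\ell+1}n_{\ell+1}\quad(1\le\ell<M),\qquad J_M=Kn_M,
\end{equation}
the equations read
\begin{equation}\label{e:BD}
\D_tn_\ell=J_{\ell-1}-J_\ell\quad(2\le\ell\le M),\qquad
\D_tn_1=-J_1-\sum_{\ell=1}^{M-1}J_\ell+MJ_M .
\end{equation}
The mass $m=\sum_\ell \ell n_\ell$ is conserved. Nonnegative solutions with $m>0$ are global, and are positive for $t>0$. The case treated in \cite{PV} is $a_\ell=b_\ell=1$.

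\section{Background and motivation}

{\em Nucleation and oscillations.}
Removing large clusters and returning their material as monomers is an old device of nucleation theory, going back to Farkas \cite{Farkas} and usually attributed to Szilard. Its purpose there is to sustain a steady flux. Persistent oscillations caused by atomization were found numerically in \cite{Matveev,BMK}. For an open Becker-D\"oring system, Niethammer, Pego, Schlichting and Vel\'azquez \cite{NPSV} used formal asymptotics near the critical mass to explain oscillations by bursts of nucleation that subsequently deplete the monomers. Our solutions also consist of such bursts. The prescribed dynamics is carried by the times at which they occur.

{\em Prescribing dynamics.}
Proving that a class of equations is complex by realizing given dynamics on invariant manifolds is a method familiar from work of Pol\'a\v cik \cite{Pol} on parabolic equations. Mass-action systems with many limit cycles \cite{EK} or with chaos \cite{Plesa} have been obtained by designing a network for the purpose. That freedom is absent here. The network is fixed, every quadratic term contains the single density $n_1$, and deleting one reaction restores detailed balance for all choices of rates. We also keep $a_\ell$ and $K$ fixed, and change the $b_\ell$ only by factors close to $1$.

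{\em Methods.}
We borrow several ideas. A scalar delay equation can emulate a network by treating its nodes in succession, as in Stelzer and Yanchuk \cite{SY}, where the feedback is modulated externally. In our autonomous setting the solution has to supply the modulation itself. Replacing a distributed delay by a sequence of compartments is the linear chain trick \cite{Mac}. Our use of resistances and hitting probabilities follows the theory of metastability \cite{Penrose,BdH}. The linear estimates use Hardy inequalities and an operator splitting in the manner of Ca\~nizo and Lods \cite{CL}.

\section{Critical mass, invariant manifolds, and main results}

\subsection{Rates and critical mass}
Throughout, $(a_\ell)_{\ell\ge1}$ and $(\bar b_\ell)_{\ell\ge2}$ are fixed positive sequences such that
\begin{equation}\label{h:rates}
\inf_\ell a_\ell>0,\qquad \frac{a_\ell}{\ell}\to0,\qquad \frac{a_{\ell+1}}{a_\ell}\to1,\qquad
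\frac{\bar b_\ell}{a_\ell}\to z_s\in(0,\infty).
\end{equation}
We call $b=(b_2,\dots,b_M)$ an {\em $\eps$-perturbation} if $|\log(b_\ell/\bar b_\ell)|\le\eps$ for all $\ell$. Put $Q_1=1$ and $Q_{\ell+1}=a_\ell Q_\ell/b_{\ell+1}$, and define $\bar Q_\ell$ from $\bar b$ in the same way. The infinite Becker-D\"oring system with rates $a,\bar b$ has the equilibria $\bar Q_\ell z^\ell$. Set
\begin{equation}
m_\eps=\sum_{\ell\ge1}\ell\,\bar Q_\ell z_s^\ell\, e^{-\eps(\ell-1)},\qquad
m_s=\sum_{\ell\ge1}\ell\,\bar Q_\ell z_s^\ell\in(0,\infty].
\end{equation}
Then $m_s$ is the critical mass of \cite{BCP}. For every $\eps>0$, $m_\eps$ is finite and less than $m_s$.

The classical rates $a_\ell=\ell^\alpha$, $\bar b_\ell=a_\ell(z_s+c\,\ell^{-\gamma})$, with $0\le\alpha<1$, $0<\gamma<1$ and $c>0$, satisfy \eqref{h:rates} and have $m_s<\infty$. For unit rates, $m_s=\infty$ and $m_\eps=(1-e^{-\eps})^{-2}$. Rescaling the densities, we assume in all proofs that $z_s=1$.

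\subsection{Realizations}
Let $\cN$ be a closed smooth manifold, possibly disconnected or of dimension zero. Let $r\ge1$ be an integer, and let $\cU$ be a nonempty open subset of $\Diff^r(\cN)$.

Consider a $C^{r+1}$ map $\Psi$ from an open subset of a Banach space $\cY$ into $\cY$. We say that $\Psi$ {\em realizes} $\cU$ if there are a $C^r$ embedding $\iota:\cN\to\cY$, a diffeomorphism $f\in\cU$ and an integer $j\ge1$ such that
\begin{equation}\label{d:real}
\Psi\circ\iota=\iota\circ f,\qquad
\sup_{x\in\cN}\ \|D^\perp\Psi^j(\iota(x))\|\,\max\bigl(1,\|Df^j(x)^{-1}\|\bigr)^r<1 .
\end{equation}
Here $D^\perp$ is the derivative induced on the quotients of $\cY$ by the tangent spaces of $\iota(\cN)$. In other words, $\iota(\cN)$ is an attracting, $r$-normally hyperbolic invariant manifold.

We say that maps converge {\em smoothly} if, on a fixed neighborhood of the compact set under consideration, they are bounded in $C^{r+1}$ and converge in $C^r$. We use the persistence theorem for normally hyperbolic manifolds in the following form. See \cite{HPS}, and for noninvertible maps of Banach spaces see \cite[\S14]{Ruelle} and \cite{BLZ}.

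\begin{lemma}\label{l:pers}
Suppose $\Psi$ realizes $\cU$ through $(\iota,f)$, and $\Psi_i\to\Psi$ smoothly near $\iota(\cN)$. Then for large $i$, $\Psi_i$ realizes $\cU$ through a pair $(\iota_i,f_i)$, and $(\iota_i,f_i)\to(\iota,f)$ in $C^r$.
\end{lemma}

\begin{remark}\label{r:real}
Three elementary facts let us change the phase space.

(a) If $\alpha\circ\beta$ realizes $\cU$ through $\iota$, then $\beta\circ\alpha$ does so through $\beta\circ\iota$. Indeed, $\beta\circ\iota$ is an embedding because $\alpha\circ\beta\circ\iota=\iota\circ f$ is one, and $(\beta\alpha)^{j+1}=\beta(\alpha\beta)^j\alpha$.

(b) If $\Psi$ realizes $\cU$, so does its restriction to a closed subspace containing its range.

(c) If $\Psi$ realizes $\cU$, so does the map $(\Psi,0):(y,z)\mapsto(\Psi(y),0)$ on $\cY\times\ell^2$. Hence Lemma~\ref{l:pers} applies to maps on $\cY\times\R^{d_i}$ that converge smoothly to $(\Psi,0)$, even if $d_i\to\infty$. One regards $\R^{d_i}$ as a subspace of $\ell^2$, composes with the orthogonal projection, and uses (b).
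\end{remark}

We say that a smooth {\em flow realizes} $\cU$ if a Poincar\'e map $\Psi$ of a transversal hyperplane realizes $\cU$, and no orbit starting on $\iota(\cN)$ meets $\iota(\cN)$ again before the return time that defines $\Psi$. The orbits through $\iota(\cN)$ then form a compact $C^r$ manifold, a copy of the mapping torus of $f$. It attracts a neighborhood exponentially fast, and $f$ is the first-return map of its cross-section $\iota(\cN)$. By Lemma~\ref{l:pers} and compactness, this property survives small smooth changes of the vector field.

\subsection{Main results}

\begin{theorem}\label{t:univ}
Assume \eqref{h:rates}, and let $K>0$, $\eps>0$ and $m>m_\eps$. Let $\cN$ be any closed manifold, $r\ge1$, and $\cU$ any nonempty open subset of $\Diff^r(\cN)$. Then for every sufficiently large $M$ there is an $\eps$-perturbation $b$ such that the flow of \eqref{e:BD} on positive states of mass $m$ realizes $\cU$.
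\end{theorem}

If $m\ge m_s$, this applies to every $\eps>0$. The next theorem shows that $m_s$ is the exact threshold.

\begin{theorem}\label{t:conv}
Assume \eqref{h:rates}, and let $K>0$ and $0<m<m_s$. There exist $\eps>0$ and $M_0$ such that, for every $M\ge M_0$ and every $\eps$-perturbation, \eqref{e:BD} has exactly one nonnegative equilibrium of mass $m$. All nonnegative solutions of mass $m$ converge to it exponentially fast.
\end{theorem}

\begin{corollary}\label{c:chaos}
Let $K>0$, $\eps>0$, $m>m_\eps$ and $j\ge1$. For all large $M$, each of the following occurs at mass $m$ for a nonempty open set of $\eps$-perturbations:
\begin{itemize}
\item[(i)] there are at least $j$ distinct hyperbolic, attracting periodic orbits;
\item[(ii)] there is an attracting invariant three-manifold whose first-return map is an Anosov diffeomorphism of the two-torus. In particular, the topological entropy is positive.
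\end{itemize}
\end{corollary}
\begin{proof}
For (i), let $\cN$ consist of $j$ points and $\cU=\{\mathrm{id}\}$. For (ii), let $\cU$ be the open set of Anosov diffeomorphisms of the torus.
\end{proof}

A single, typical sequence of rates displays all these behaviors as the cutoff and the mass vary. Let $\mathcal B$ be the set of positive sequences $(b_\ell)_{\ell\ge2}$ with $b_\ell/\bar b_\ell\to1$. It is complete for the metric $\sup_\ell|\log(b_\ell/b'_\ell)|$.

\begin{corollary}
Fix $K>0$. For $b$ in a residual subset of $\mathcal B$, and for every $\cN$, $r$ and $\cU$, there are infinitely many $M$ such that \eqref{e:BD} realizes $\cU$ at some mass.
\end{corollary}
\begin{proof}
Fix $\cN,r,\cU$ and $M_0$. The set of $b$ for which $\cU$ is realized with some $M\ge M_0$ is open. It is dense, since any element of $\mathcal B$ may serve as $\bar b$ in Theorem~\ref{t:univ}. There are countably many closed manifolds up to diffeomorphism, and each $\Diff^r(\cN)$ has a countable base. So the required set contains a countable intersection of open dense sets.
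\end{proof}

The attractors we construct are local, small and slow. On them $n_1=z_s+O(1/M)$, and the return time is $\exp((\eps+o(1))M^{1/3})$. We make no claim about the unperturbed rates $\bar b$ when $m\ge m_s$.

\section{A formal delay approximation}\label{s:formal}

This section introduces the reduced models and explains the plan of the proof of Theorem~\ref{t:univ}.

Small relative changes of $b_\ell$ accumulate in the free energy $-\log Q_\ell$, and over long ranges of sizes they can create deep wells. Suppose there are $N+1$ wells beyond the nucleation barrier, each lying far below the preceding one. A cluster then hops forward from well to well, consuming monomers at each hop. The last well stores the excess mass. It leaks toward size $M$ at an almost constant rate, so through atomization it acts as a constant source of monomers. Let $v$ be the scaled excess of monomers and $y_k$ the scaled content of the $k$th well. We expect the {\em chain}
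\begin{equation}\label{e:chain}
\begin{gathered}
y_1'=\Lambda(v)-\nu y_1,\qquad y_k'=\nu(y_{k-1}-y_k)\quad(2\le k\le N),\\
v'=1-c_0\Lambda(v)-\nu\sum_{k=1}^Nc_ky_k .
\end{gathered}
\end{equation}
The $c_k$ are the relative distances between successive wells, so $c_0+\dots+c_N=1$. The nucleation rate $\Lambda$ depends on the shape of the first barrier. A narrow peak followed by a wide shoulder will give
\begin{equation}\label{d:sigma}
\Lambda(v)=\frac{\sigma(\theta v)}{w},\qquad \sigma(x)=\Bigl(1+\int_0^1e^{-sx}\,ds\Bigr)^{-1},
\end{equation}
with $w,\theta>0$ at our disposal. Note that $0<\sigma<1$. As $\theta\to\infty$, $\sigma(\theta v)\to\mathbf 1_{v>0}$ with all derivatives, locally uniformly for $v\ne0$.

If $c_0=0$, eliminating the $y_k$ gives a delay equation
\[
v'(t)=1-\int_0^\infty g(s)\,\Lambda(v(t-s))\,ds,
\]
and $g$ can be made to approximate any probability density. The feedback is always negative, since $g\ge0$ and $\Lambda$ increases. Suppose that $\theta$ is large and most of $g$ is concentrated near a short delay $w$. Each time $v$ reaches $0$, a burst of nucleation of unit size occurs and $v$ is pushed back down. Place the rest of $g$ near the integers. Then the $i$th burst occurs at time $i+x_i$, up to a constant, where
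\begin{equation}\label{e:rec}
x_i=\sum_{k=1}^{q-1}h_k(x_i-x_{i-k})
\end{equation}
and the $h_k$ are nondecreasing functions that we can choose.

The proof runs through these steps in reverse. Section~\ref{s:bursts} realizes $\cU$ by \eqref{e:rec}, Section~\ref{s:delay} passes to \eqref{e:chain}, and Section~\ref{s:red} passes to \eqref{e:BD}. Each parameter is fixed before the next limit is taken. Theorem~\ref{t:conv} is proved independently in Section~\ref{s:sub}.

\section{Analysis of burst times}\label{s:bursts}

From now on $\cN$, $r$ and $\cU$ are fixed.

\subsection{A recursion with periodic coefficients}
We first let the functions in \eqref{e:rec} depend on $i$.

\begin{lemma}\label{l:prog}
There exist $q\ge2$, $c\in(0,\frac1{2q}]$ and smooth functions $h_{ik}:\R\to\R$, for $1\le i\le q$ and $1\le k<q$, with
\begin{equation}\label{e:slopes}
h_{ik}'\ge0,\qquad \sum_k\sup h_{ik}'\le1-2c,
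\end{equation}
such that the map $\Phi:(\xi_{1-q},\dots,\xi_0)\mapsto(\xi_1,\dots,\xi_q)$ defined by
\begin{equation}\label{e:prog}
\xi_i=\sum_kh_{ik}(\xi_i-\xi_{i-k}),\qquad 1\le i\le q,
\end{equation}
realizes $\cU$.
\end{lemma}

\begin{proof}
Embed $\cN$ in some $\R^d$, $d\ge1$, and pick a $C^\infty$ element of $\cU$. Its composition with the retraction of a tubular neighborhood onto $\cN$ realizes $\cU$, with $D^\perp=0$. By Lemma~\ref{l:pers}, some polynomial map $\hat f$ of $\R^d$ also realizes $\cU$. Fix an open ball containing its invariant manifold.

We compute $\hat f(y)$, for $y=(\xi_{1-d},\dots,\xi_0)$ in this ball, by successive steps of two types:
\[
\xi_i=-\sum_k\alpha_k\xi_{i-k}\quad(\alpha_k\ge0),\qquad\text{or}\qquad
\xi_i=-s(\xi_{i-k})\quad(s\text{ smooth},\ 0\le s'\le C).
\]
The first $d$ steps are $\xi_i=-\xi_{i-d}$. Later steps use only $\xi_1,\xi_2,\dots$. The functions of $y$ obtainable in this way are closed under change of sign, and hence under all linear combinations. On a bounded interval every smooth function is a difference of two admissible functions $s$. So we obtain constants and squares, hence products, hence all polynomials. We may therefore arrange that after $q>d$ steps the last $d$ values are $\hat f(y)$. All lags $k$ are less than $q$.

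The resulting map is $\Phi=\beta\circ\alpha$, where $\alpha$ extracts the last $d$ coordinates and $\alpha\circ\beta=\hat f$ on the ball. It realizes $\cU$ by Remark~\ref{r:real}(a).

A step of the first type has the form \eqref{e:prog} with $h_{ik}(x)=\alpha_kx/(1+\sum_j\alpha_j)$. For the second type, define the only nonzero $h_{ik}$ by $h_{ik}(-s(x)-x)=-s(x)$, so that $h_{ik}'=s'/(1+s')$. In both cases \eqref{e:slopes} holds for small $c$, and it ensures that \eqref{e:prog} determines $\xi_i$ uniquely.
\end{proof}

\subsection{An autonomous recursion}
Fix a compact neighborhood $\cO\subset\R^q$ of the invariant manifold of $\Phi$. Call $(\xi_i)_{1-q\le i\le q}$ {\em admissible} if it satisfies \eqref{e:prog} and its first $q$ terms form a point of $\cO$. To remove the dependence on $i$, we add to $\xi_i$ a periodic pattern whose differences are all distinct. Each index $i$ then samples its own portion of the graph of $h_k$.

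\begin{proposition}\label{p:rec}
There exist $\eta>0$, a $q$-periodic sequence $\bar x_i$, and smooth nondecreasing functions $h_1,\dots,h_{q-1}$ with
\[
\operatorname{supp}h_k'\subset[-\tfrac1{20},\tfrac1{20}],\qquad \sum_k\sup|h_k|\le\tfrac1{20},
\]
such that for every admissible sequence the numbers $x_i=\bar x_i+\eta\xi_i$ satisfy the following.
\begin{itemize}
\item[(i)] $|x_i|\le\frac1{20}$.
\item[(ii)] For $1\le i\le q$, the function $D_i(x)=x-\sum_kh_k(x-x_{i-k})$ has the sign of $x-x_i$, and $D_i'(x_i)>0$.
\item[(iii)] For $1\le i\le q$, $x_i-x_{i-1}\in\mathcal I_i$, where $\mathcal I_1,\dots,\mathcal I_q$ are fixed, pairwise disjoint compact intervals.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Xi\ge1$ bound the modulus of all terms of all admissible sequences.

{\bf Step 1.} We modify $h_{ik}$ outside $[-2\Xi,2\Xi]$. Choose $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$, $\chi=1$ on $[-2\Xi,2\Xi]$, and $|\chi'|\le c/(2q\Xi)$. Define $\tilde h_{ik}$ by
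\[
\tilde h_{ik}(0)=h_{ik}(0),\qquad \tilde h_{ik}'=\chi h_{ik}'+\frac{1-\chi}{q}+\omega_{ik}.
\]
Here $\omega_{ik}$ consists of two smooth, compactly supported bumps, one on each side of $\operatorname{supp}\chi$. Their integrals are chosen so that $e_{ik}(x):=\tilde h_{ik}(x)-x/q$ has compact support, and they are so wide that $|\omega_{ik}|\le c/(2q)$. Then $\tilde h_{ik}'\ge0$. Replacing $\chi(x-\xi_{i-k})$ by $\chi(x)$ changes each term below by at most $c/(2q)$, so
\begin{equation}\label{e:slopes2}
\sum_k\tilde h_{ik}'(x-\xi_{i-k})\le\chi(x)(1-2c)+(1-\chi(x))\Bigl(1-\frac1q\Bigr)+c\le1-c
\qquad(x\in\R).
\end{equation}

{\bf Step 2.} For large $A$, put $\bar x_i=A(2^i-q^{-1}\sum_{j=1}^q2^j)$ for $1\le i\le q$, and extend periodically. The numbers $2^i-2^j$, $i\ne j$, are distinct integers. So for each $1\le k<q$, the $q$ numbers $\bar x_i-\bar x_{i-k}$ are at mutual distance at least $A$. Set
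\[
h_k(x)=\frac{\varsigma(x)}q+\sum_{i=1}^qe_{ik}(x-\bar x_i+\bar x_{i-k}),
\]
where $\varsigma$ is smooth, $0\le\varsigma'\le1$, $\varsigma'$ has compact support, and $\varsigma(x)=x$ for $|x|\le2^{q+1}A$. For large $A$ the terms of the sum have disjoint supports, contained in this interval. Hence $h_k$ is nondecreasing.

Take $\eta=1$ for the moment. We have $\sum_k(\bar x_i-\bar x_{i-k})=q\bar x_i$. Therefore, for large $A$ and $|x|\le A/2$,
\[
D_i(\bar x_i+x)=x-\sum_k\tilde h_{ik}(x-\xi_{i-k}).
\]
This vanishes at $x=\xi_i$ and has derivative at least $c$ by \eqref{e:slopes2}. On all of $\R$, $D_i$ differs by $O(1)$ from the function $x-q^{-1}\sum_k\varsigma(x-x_{i-k})$. That function has derivative at least $1/q$ and is $O(1)$ at $\bar x_i$. Both $O(1)$ bounds are independent of $A$. So $D_i(\bar x_i+x)$ has the sign of $x$ when $|x|>A/2$. This proves (ii), and (iii) holds once $A>4\Xi$.

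{\bf Step 3.} Replace $\bar x_i$ by $\eta\bar x_i$ and $h_k$ by $\eta h_k(\cdot/\eta)$. This preserves (ii) and (iii), and gives the remaining bounds when $\eta$ is small.
\end{proof}

\section{Analysis of the delay equation}\label{s:delay}

We describe a state of the delay equation by the future consumption of monomers $\psi$ due to clusters already present. Let
\[
X=\{\psi\in C^{r+1}[0,\infty):\ \psi=0\text{ on }[q-\tfrac14,\infty)\},
\]
with the $C^{r+1}$ norm, and consider
\begin{equation}\label{e:dde}
v'(t)=1-\psi(t)-\int_0^tg(t-s)\Lambda(v(s))\,ds,\qquad v(0)=-\tfrac12 .
\end{equation}
Suppose $g$ is smooth with compact support in $(0,q-\frac34]$. Since $g$ vanishes near $0$, \eqref{e:dde} is solved uniquely by the method of steps, even when $\Lambda$ is a step function. If $v(T)=-\frac12$ at a unique time $T$ with $|T-q|<\frac14$, then $v(T+\cdot)$ solves \eqref{e:dde} with the new datum
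\begin{equation}\label{e:ret}
\Psi(\psi)=\int_0^Tg(\cdot+T-s)\Lambda(v(s))\,ds\ \in X .
\end{equation}
We call $\Psi$ the return map.

To identify first returns later, we keep track of one more property. Given a realization $\iota$, write $v(t;x)$ for the function $v$ along the solution starting at $\iota(x)$. Call the realization {\em separated} if, for all $x,x'\in\cN$,
\begin{equation}\label{d:sep}
\begin{gathered}
\D_tv(t;x)>0\quad\text{for }t\in[0,\tfrac14]\cup[q-\tfrac14,q+\tfrac14],\\
v(t+\cdot\,;x)\not\equiv v(\cdot\,;x')\ \text{ on }[0,2]\quad\text{for }t\in[\tfrac14,q-\tfrac14].
\end{gathered}
\end{equation}
In that case no orbit meets $\iota(\cN)$ at a time strictly between $0$ and $T$. By compactness, \eqref{d:sep} persists when the functions $v(\cdot\,;x)$ change little in $C^1[0,q+2]$, uniformly in $x$.

\subsection{Equations for the bursts}
With $h_k$ from Proposition~\ref{p:rec}, put
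\[
g_1(s)=\sum_{k=1}^{q-1}h_k'(s-k),\qquad g_0=1-\int g_1\ge\tfrac9{10},\qquad G(s)=g_0+\int_0^sg_1 .
\]
The $i$th burst will occupy the interval $[t_i,t_i+wz_i]$. For $\psi\in X$ and small $w$, define
\[
V_i(t)=-\tfrac12+t-\int_0^t\psi-\sum_{1\le j<i}\int_0^{z_j}G(t-t_j-ws)\,ds,
\]
and consider the following equations for $t_1,z_1,\dots,t_q,z_q$ and $T$:
\begin{equation}\label{e:times}
V_i(t_i)=0,\qquad V_i(t_i+wz_i)=g_0(z_i-1)\quad(1\le i\le q),\qquad V_{q+1}(T)=-\tfrac12 .
\end{equation}
Given a solution, set
\begin{equation}\label{e:Psiw}
\Psi_w(\psi)=\sum_{j=1}^q\int_0^{z_j}g_1(\cdot+T-t_j-ws)\,ds .
\end{equation}

\begin{lemma}\label{l:w0}
For small $w\ge0$, \eqref{e:times}--\eqref{e:Psiw} define maps $\Psi_w$ on a fixed open subset of $X$. The map $\Psi_0$ realizes $\cU$, and $\Psi_w\to\Psi_0$ smoothly as $w\to0$.
\end{lemma}

\begin{proof}
Let $w=0$, so that all $z_i=1$. Put $c_*=-\sum_kh_k(-\infty)$. For an admissible sequence with initial block $\xi\in\cO$, define
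\begin{equation}\label{e:ti}
t_i=i-\tfrac12+c_*+x_i\quad(1-q\le i\le q),\qquad \beta(\xi)=\sum_{j=1-q}^0g_1(\cdot-t_j)\in X .
\end{equation}
Note that $|t_i-i+\frac12|\le\frac1{10}$. We claim that $t_1,\dots,t_q$ and $T=q$ solve \eqref{e:times} for $\psi=\beta(\xi)$.

Write $G_k=G(k-\frac12)$. Then $G(-t_j)=G_{1-j}$ for $j\le0$. For $|x|\le\frac9{10}$ we have $G(k+x)=G_k+h_k(x)-h_k(-\infty)$ if $1\le k<q$, and $G(k+x)=G_k=1$ if $k\ge q$. Hence for $1\le i\le q+1$ and $t=i-\frac12+c_*+x\ge0$ with $|x|\le\frac45$,
\[
V_i(t)=-\tfrac12+t-\sum_{k=1}^{i+q-1}G(k+x-x_{i-k})+\sum_{k=1}^qG_k
=x-\sum_{k=1}^{q-1}h_k(x-x_{i-k}).
\]
By Proposition~\ref{p:rec}(ii), for $i\le q$ we get $V_i(t_i)=0$, $V_i'(t_i)>0$, and $V_i<0$ on $[i-1,t_i)$. We also get
\begin{equation}\label{e:ends}
V_1(t)=t-\tfrac12\ \text{ on }[0,\tfrac14],\qquad V_{q+1}(t)=t-q-\tfrac12\ \text{ on }[q-\tfrac14,q+\tfrac14].
\end{equation}
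This proves the claim. Moreover $V_{i+1}(t_i)=-g_0$ and $V_{i+1}'\le1$, so $V_{i+1}\le-\frac3{10}$ on $[t_i,i]$. Thus $t_1$ is the first zero of $V_1$, and each later $t_i$ is the first zero of $V_i$ after $t_{i-1}$.

The system \eqref{e:times} is of class $C^{r+2}$ in $\psi$, $w$ and the unknowns. At the solutions just found, its Jacobian in the unknowns is triangular with nonzero diagonal. The implicit function theorem gives local solutions of class $C^{r+2}$ in $(\psi,w)$. They agree on overlaps, by the description of $t_i$ as a first zero. This defines $\Psi_w$ near $\beta(\cO)$ and gives the smooth convergence.

Finally, for $w=0$ define $\alpha(\psi)\in\R^q$ by $t_i-T+q=i-\frac12+c_*+\bar x_i+\eta\,\alpha(\psi)_i$. Then $\Psi_0=\beta\circ\alpha$, and the claim says that $\alpha\circ\beta=\Phi$. Now apply Remark~\ref{r:real}(a).
\end{proof}

\subsection{A discontinuous nucleation rate}
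Let $\omega$ be a smooth probability density with mean $w$, supported in $[w-w^3,w+w^3]$. Set
\[
g=g_0\,\omega+g_1,\qquad\text{so that}\quad g\ge0,\quad\int g=1 .
\]

\begin{lemma}\label{l:relay}
For small $w>0$, and near the invariant manifold, $\Psi_w$ is the return map of \eqref{e:dde} with $\Lambda(v)=w^{-1}\mathbf 1_{v>0}$. All zeros of $v$ in $[0,q+\frac14]$ are simple, and $\Psi_w$ has a separated realization of $\cU$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that $v>0$ exactly on the intervals $(t_i,t_i+wz_i)$. Here $z_i=1+O(w)$. For $t\ge t_j+3w$, the $j$th interval contributes to $v(t)$ precisely the $j$th term in the sum defining $V_i$. So $v=V_i<0$ on $[t_{i-1}+3w,t_i)$, or on $[0,t_1)$ if $i=1$.

Let $\Omega$ be the distribution function of $\omega$. For $0\le s\le3w$ the proposed solution is
\[
v(t_i+s)=V_i(t_i+s)-\frac{g_0}w\int_0^{\min(s,wz_i)}\Omega(s-s')\,ds' .
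\]
On this interval $C^{-1}\le V_i'\le C$, with $C$ independent of $w$. The subtracted term is nondecreasing in $s$. It vanishes for $s\le w-w^3$ and is at most $2w^2$ for $s\le w+w^3$. So $v>0$ for $0<s\le w+w^3$.

By \eqref{e:times}, $z_i-1\ge wz_i/C$, so $wz_i>w+w^3$. For $w+w^3\le s\le wz_i+w-w^3$, the subtracted term equals $g_0(s-w)/w$. On this range $v'<0$, and $v$ vanishes at $s=wz_i$ by \eqref{e:times}. For larger $s\le3w$ the subtracted term is at least $g_0(z_i-w^2)$, whereas $V_i=O(w)$. This completes the induction and shows that the zeros are simple. After $t_q+3w$ we have $v=V_{q+1}<0$ up to time $q+\frac14$, and \eqref{e:ret} becomes \eqref{e:Psiw}.

By Lemmas~\ref{l:pers} and \ref{l:w0}, $\Psi_w$ realizes $\cU$. The first line of \eqref{d:sep} follows from \eqref{e:ends}. Suppose the second fails for some $t,x,x'$. The first upward zero of $v(\cdot\,;x')$ lies within $\frac1{10}+o(1)$ of $\frac12$, as $w\to0$. Its translate by $t$ must therefore be the $i$th upward zero of $v(\cdot\,;x)$ for some $2\le i\le q$. The gaps to the next upward zeros must agree. But one gap is within $o(1)$ of $1+\mathcal I_2$, and the other is within $o(1)$ of $1+\mathcal I_{i+1}$, with indices taken modulo $q$. For small $w$ this contradicts Proposition~\ref{p:rec}(iii).
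\end{proof}

We now fix $w$, and with it $g$.

\subsection{A smooth nucleation rate}

\begin{lemma}\label{l:smooth}
For large $\theta$, the return map of \eqref{e:dde} with $\Lambda$ given by \eqref{d:sigma} has a separated realization of $\cU$.
\end{lemma}

\begin{proof}
Suppose $v_0\in C^{r+2}[0,t]$ has only simple, interior zeros. Consider the maps
\[
v\mapsto\int_0^tg(\cdot-s)\,\sigma(\theta v(s))\,ds
\]
from a neighborhood of $v_0$ in $C^{r+2}[0,t]$ into $C_b^j(\R)$, for any fixed $j$. We claim that as $\theta\to\infty$ they converge smoothly to the map with $\mathbf 1_{v>0}$ in place of $\sigma(\theta v)$.

Use a partition of unity in $s$. Away from the zeros of $v_0$, the claim follows from the convergence noted after \eqref{d:sigma}. Near a zero, let $s(x,v)$ be the local inverse of $v$. With $\chi$ the cutoff function, the substitution $x=v(s)$ turns the integral into
\[
\int\sigma(\theta x)\,\frac{\chi(s)\,g(\cdot-s)}{|v'(s)|}\bigg|_{s=s(x,v)}dx .
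\]
The second factor is independent of $\theta$, has bounded support in $x$, and has bounded derivatives in $v$ up to order $r+1$. Dominated convergence proves the claim.

Now fix a point of the invariant manifold of $\Psi_w$. Divide $[0,q+\frac14]$ into steps shorter than $w/2$, whose endpoints avoid the zeros of the corresponding solution. Since $g=0$ on $[0,w/2]$, the solution up to the end of a step is a continuous affine function of $\psi$ and of the integral above, taken up to the start of that step. By induction, the maps $\psi\mapsto v\in C^{r+2}[0,q+\frac14]$ converge smoothly near the chosen point. By compactness they do so near the whole manifold. The return times converge smoothly too, since $v'>0$ near $t=q$.

Split the integral \eqref{e:ret} at $s=q-\frac14$. The first part converges smoothly by the claim, with $j$ large. The second tends smoothly to zero, because $v$ is negative and bounded away from zero there. So Lemma~\ref{l:pers} applies. The solutions converge in $C^1$ over two consecutive returns, so \eqref{d:sep} persists.
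\end{proof}

We now fix $\theta$, and denote this return map by $\Psi$.

\subsection{Passage to the chain}

\begin{proposition}\label{p:chain}
There exist $N$, $\nu>0$ and $c_0,\dots,c_N>0$ with sum $1$, such that the Poincar\'e map of \eqref{e:chain} on $\{v=-\frac12\}$, with return time near $q$, has a separated realization of $\cU$. Along the corresponding orbits all $y_k$ are positive.
\end{proposition}

\begin{proof}
For large $\nu$ let $N=\lceil\nu(q-\frac34)\rceil$. Start with $c_0=0$ and $c_k=\int_{(k-1)/\nu}^{k/\nu}g$. Write the equations for $y$ as $y'=Ay+\Lambda(v)e_1$, and put
\[
(\cG y)(s)=\nu\sum_kc_k(e^{sA}y)_k,\qquad
g_\nu(s)=(\cG e_1)(s)=\sum_{k\ge0}\nu c_{k+1}\,e^{-\nu s}\frac{(\nu s)^k}{k!}.
\]
Then $v$ satisfies \eqref{e:dde} with kernel $g_\nu$ and datum $\cG y(0)$.

We need two facts. First, the $j$th derivative of $g_\nu$ is the same Poisson average of the differences $\nu^{j+1}\Delta^jc_{k+1}=g^{(j)}(k/\nu)+O(1/\nu)$. So $g_\nu\to g$ with all derivatives, uniformly on bounded subintervals of $[0,\infty)$. Second, the $\ell^1$ operator norm of $e^{sA}$ is the probability that a Poisson variable of mean $\nu s$ is less than $N$. So there is $\gamma>0$ such that, for large $\nu$ and in the Euclidean norm,
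\begin{equation}\label{e:tail}
\|e^{sA}\|\le\kappa^2\quad\text{for }s\ge q-\tfrac12,\qquad\text{where }\kappa=e^{-\gamma\nu}.
\end{equation}

Fix a smooth $\chi$ equal to $1$ on $[0,q-\frac12]$ and to $0$ on $[q-\frac14,\infty)$. We define a map $\hat\Psi_\nu$ on $X\times\R^N$, for $\psi$ near the invariant manifold of $\Psi$ and $|z|<1$. Solve \eqref{e:dde} with kernel $g_\nu$ and datum $\psi+(1-\chi)\cG z/\kappa$, and let $T$ be the time near $q$ at which $v=-\frac12$. Set
\[
y^+=e^{TA}z/\kappa+\int_0^Te^{(T-s)A}e_1\,\Lambda(v(s))\,ds,\qquad
\hat\Psi_\nu(\psi,z)=(\chi\,\cG y^+,\ \kappa y^+).
\]
The range of $\hat\Psi_\nu$ lies in the subspace $\{(\chi\cG y,\kappa y):y\in\R^N\}$. On this subspace, in the coordinate $y$, it is exactly the Poincar\'e map of \eqref{e:chain}.

We claim that $\hat\Psi_\nu\to(\Psi,0)$ smoothly. By \eqref{e:tail} and $\|A\|\le2\nu$, the terms $(1-\chi)\cG z/\kappa$ and $e^{TA}z/\kappa$ are $O(\nu^C\kappa)$, together with any fixed number of derivatives. Since $\Lambda$ is smooth, the solution of \eqref{e:dde} on $[0,q+\frac14]$ depends smoothly on the kernel and the datum. Hence $v$ and $T$ converge smoothly. The first component of $\hat\Psi_\nu$ is
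\[
\chi\int_0^Tg_\nu(\cdot+T-s)\Lambda(v(s))\,ds+O(\nu^C\kappa),
\]
and it converges smoothly to $\chi\Psi(\psi)=\Psi(\psi)$. The second component is $O(\nu^C\kappa)$ in $C^{r+1}$. This proves the claim.

By Lemma~\ref{l:pers} and Remark~\ref{r:real}(b),(c), the Poincar\'e map of \eqref{e:chain} realizes $\cU$ for large $\nu$. The realization is separated, as before. Fix $\nu$, and change the $c_k$ slightly so that all are positive and their sum is still $1$. This preserves both properties. Finally, orbits on the invariant manifold are bounded for all $t\in\R$, so $y(t)=\int_{-\infty}^te^{(t-s)A}e_1\Lambda(v(s))\,ds$ has positive components.
\end{proof}

\section{Reduction of the Becker-D\"oring system}\label{s:red}

We fix the chain of Proposition~\ref{p:chain}, together with $K$, $\eps$ and $m>m_\eps$, and let $M\to\infty$. The dimension grows in this limit, so we need a quantitative reduction. The separation of time scales will exceed every power of $M$, which lets us ignore polynomial losses.

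In this section, $A\lesssim B$ and $A=O_*(B)$ both mean that $|A|\le M^C|B|$ for large $M$, with $C$ independent of $M$. We write $A\approx B$ if $A\lesssim B\lesssim A$. In this sense the $\ell^1$, $\ell^2$ and $\ell^\infty$ norms on $\R^M$ are equivalent.

Fix $S>1$ and a compact set $\cK_0\subset\R\times(0,\infty)^N$ of initial values $\zeta=(v,y)$. Let $\cK\subset\R\times(0,\infty)^N$ be a compact box whose interior contains the solutions of \eqref{e:chain} from $\cK_0$ up to time $S+1$. Let $\cK_{\mathbb C}$ be a small convex complex neighborhood of $\cK$, independent of $M$.

\subsection{Choice of the rates}
Define the sizes
\[
L_0=1,\qquad L_k=\lfloor(c_0+\dots+c_{k-1})M/2\rfloor\quad(1\le k\le N+1),\qquad L_{N+2}=M+1,
\]
and put $L=L_{N+1}$, $P=\lfloor L_1/2\rfloor$ and $p=\lfloor M^{1/3}\rfloor$. The {\em wells} are the integer intervals
\[
W_0=[1,p],\qquad W_k=[L_k-4p,L_k+4p]\quad(1\le k\le N+1).
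\]
We describe the rates through $E_\ell=-\log(a_\ell Q_\ell)$, so that $b_\ell=a_\ell e^{E_\ell-E_{\ell-1}}$. For $\ell\le p$ take $b_\ell=e^\eps\bar b_\ell$. This gives $E_p=\eps p+o(p)$. Continue with
\begin{equation}\label{d:E}
\begin{aligned}
E_\ell&=E_p &&\text{for }p<\ell\le2p,\\
E_\ell&=E_p-\min\{\tfrac\eps2(\ell-2p),\ \log(P/p)\} &&\text{for }2p<\ell\le P,\\
E_\ell&=E_{\ell-1}+s_k &&\text{for }L_k<\ell\le L_k+4p,\quad 1\le k\le N+1,\\
E_\ell&=E_{\ell-1}-\tfrac\eps2 &&\text{for all other }\ell>P .
\end{aligned}
\end{equation}
The slopes $s_k\in[\frac\eps8,\frac\eps2]$ are chosen below. Since $\bar b_\ell/a_\ell\to1$, these rates form an $\eps$-perturbation for large $M$.

For a monomer density $u$, define weights and resistances by
\[
\pi_\ell(u)=Q_\ell u^\ell,\qquad r_\ell(u)=\frac1{a_\ell u\pi_\ell(u)}\quad(\ell<M),\qquad r_M(u)=\frac1{K\pi_M(u)}.
\]
With $\phi_\ell=n_\ell/\pi_\ell(n_1)$ and $\phi_{M+1}=0$, the fluxes \eqref{e:J} satisfy
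\begin{equation}\label{e:ohm}
r_\ell(n_1)\,J_\ell=\phi_\ell-\phi_{\ell+1}\qquad(1\le\ell\le M).
\end{equation}
Put
\[
R_k(u)=\sum_{L_k\le\ell<L_{k+1}}r_\ell(u),\qquad Z_k(u)=\sum_{\ell\in W_k}\pi_\ell(u),\qquad \rho(u)=\sum_{\ell\in W_0}\ell\pi_\ell(u).
\]
As $M\to\infty$, $\rho$ converges uniformly on a complex neighborhood of $u=1$, and $\rho(1)\to m_\eps$. The scales of mass and time are
\[
\delta=\frac{\theta\rho'(1)}P,\qquad \tau=\frac{wL}{\delta\,p\,e^{E_p}} .
\]
Thus $\delta$ is of order $1/M$, while $\tau=e^{-\eps p+o(p)}$ is smaller than every power of $1/M$. We choose the slopes so that
\begin{equation}\label{e:tune}
Z_k(1)R_k(1)=\frac1{\nu\tau}\quad(1\le k\le N),\qquad Z_{N+1}(1)R_{N+1}(1)=\frac{m-m_\eps}{\delta\tau}.
\end{equation}
This is possible by the intermediate value theorem. Indeed, $Z_k(1)R_k(1)\approx e^{4ps_k}$ depends continuously on $s_k$, and it does not depend on the other slopes.

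\begin{lemma}\label{l:land}
Let $u=e^{\theta v/P}$. The following hold uniformly on $\cK_{\mathbb C}$.
\begin{itemize}
\item[(i)] $\pi_\ell\approx e^{-E_\ell}$ and $r_\ell\approx e^{E_\ell}$. If $\ell\in W_k$ and $j$ lies between $L_k$ and $\ell$, then $\pi_\ell\lesssim\pi_j$. If $\ell\ne1$ is an endpoint of $W_k$, then $\pi_\ell\lesssim\tau\pi_{L_k}$.
\item[(ii)] $\pi_{L_k}R_k\approx1/\tau$ for $0\le k\le N+1$. For some $c>0$, $|\pi_{L_{k+1}}R_k|\ge e^{cM}$ for $0\le k\le N$.
\item[(iii)] $L/(\delta\tau R_0(u))\to\Lambda(v)$, and $Z_k(u)R_k(u)/(Z_k(1)R_k(1))\to1$ for $k\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $M/P$ is bounded, the powers $u^\ell$, $\ell\le M+1$, have modulus bounded above and below. Their arguments lie in $[-1,1]$ if $\cK_{\mathbb C}$ is thin enough. So the sums $R_k$ and $Z_k$ are comparable to the sums of the moduli of their terms.

For $\ell\le p$ we have $E_\ell-E_{\ell-1}\ge\eps/2$, with finitely many exceptions independent of $M$. Up to the bounded error these cause, $E_\ell$ first increases and then decreases on each interval $[L_k,L_{k+1})$. The rise is $\log(1/\tau)+O(\log M)$, by the definition of $\tau$ and \eqref{e:tune}. The fall is at least a constant times $M$. Also $E_{L_k-4p}-E_{L_k}=2\eps p$ for $k\ge1$. These facts give (i) and (ii).

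In $R_0$, the sizes $p<\ell\le2p$ contribute $pe^{E_p}(1+o(1))$. The shoulder, where $e^{E_\ell}=pe^{E_p}/P$, contributes $pe^{E_p}(\int_0^1e^{-s\theta v}ds+o(1))$. The other terms are bounded by geometric series and contribute $O(e^{E_p})$. This is the first limit in (iii).

For the second, cancel the factor $u^{L_k}$ between $Z_k$ and $R_k$. The remaining powers of $u$ are $1+O(p/M)$ for $|\ell-L_k|\le5p$. The other terms of $R_k$ form a vanishing fraction of the sum.
\end{proof}

\subsection{Quasi-equilibria}
To $\zeta=(v,y)$ we associate $u=e^{\theta v/P}$ and well contents $Y_1,\dots,Y_{N+1}$, defined by
\begin{equation}\label{d:Y}
Y_k=\frac{\delta y_k}L\quad(1\le k\le N),\qquad \rho(u)+\sum_{k=1}^{N+1}\bar\ell_k(u)Y_k=m .
\end{equation}
Here $\bar\ell_k=uZ_k'/Z_k=L_k+O(p)$ is the mean size in $W_k$. Note that $LY_{N+1}\to m-m_\eps$. Define a state $\hat n(\zeta)$ of mass $m$ by
\[
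\hat n_\ell=\pi_\ell(u)\ \text{ on }W_0,\qquad \hat n_\ell=Y_k\frac{\pi_\ell(u)}{Z_k(u)}\ \text{ on }W_k\ (k\ge1),\qquad \hat n_\ell=0\ \text{ elsewhere}.
\]
Let $F$ be the vector field of \eqref{e:BD}. It is quadratic, with coefficients $O_*(1)$. At $\hat n$ all fluxes vanish except those leaving a well. So Lemma~\ref{l:land}(i) gives
\begin{equation}\label{e:Fhat}
F(\hat n)=O_*(\tau).
\end{equation}

The variance $u\bar\ell_k'$ is $O(p^2)$, and $Y_k=O(1/M)$, so their product tends to zero. Differentiating \eqref{d:Y} therefore gives
\begin{equation}\label{e:dv}
\delta(1+o(1))\,dv=-\sum_{k=1}^{N+1}\bar\ell_k\,dY_k .
\end{equation}
Hence $\zeta\mapsto LY/\delta$ is a holomorphic change of variables, bi-Lipschitz uniformly in $M$. We can thus write states of mass $m$ near these quasi-equilibria uniquely as
\[
n=\hat n(\zeta)+\xi,\qquad
\xi\in\cZ:=\Bigl\{\xi:\ \sum_\ell\ell\xi_\ell=0,\ \ \sum_{\ell\in W_k}\xi_\ell=0\text{ for }1\le k\le N+1\Bigr\}.
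\]
In these coordinates $Y_k=\sum_{W_k}n_\ell$, and by \eqref{d:Y} the level sets of $v$ lie in hyperplanes.

Put $\hat I_0=1/R_0(u)$ and $\hat I_k=Y_k/(Z_k(u)R_k(u))$ for $k\ge1$. In the slow time $s=\tau t$, the {\em reduced system} is
\begin{equation}\label{e:red}
\frac{dY_k}{ds}=\frac{\hat I_{k-1}-\hat I_k}\tau,\qquad 1\le k\le N+1 .
\end{equation}
By \eqref{e:tune} and Lemma~\ref{l:land}(iii),
\[
\frac L{\delta\tau}\bigl(\hat I_0,\hat I_1,\dots,\hat I_N,\hat I_{N+1}\bigr)\to\bigl(\Lambda(v),\nu y_1,\dots,\nu y_N,1\bigr).
\]
Insert this in \eqref{e:dv}, use $\bar\ell_k/L\to c_0+\dots+c_{k-1}$, and sum by parts. We find that in the variables $\zeta$, the vector field of \eqref{e:red} converges to that of \eqref{e:chain}, uniformly on $\cK_{\mathbb C}$. After shrinking $\cK_{\mathbb C}$, all derivatives converge as well.

\subsection{Fast relaxation}
For $\zeta\in\cK$, let $B=DF(\hat n(\zeta))$, acting on vectors of mass zero. Let $\Pi$ be the projection onto $\cZ$ along the range of $D\hat n(\zeta)$. Then $\|\Pi\|\lesssim1$.

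\begin{lemma}\label{l:fast}
There is a time $t_*$, a power of $M$, such that uniformly for $\zeta\in\cK$,
\[
\sup_{0\le t\le t_*}\|e^{tB}\|\lesssim1,\qquad\|\Pi e^{t_*B}\|\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Consider the {\em blocked} system, which keeps only the reactions between sizes $\ell$ and $\ell+1$ in the same well. Each $\hat n$ is an equilibrium of it. Its linearization $B_\circ$ acts on the space $\cH$ of vectors of mass zero supported in the wells. Give $\cH$ the norm $\|\xi\|_\circ^2=\sum\xi_\ell^2/\hat n_\ell$, and put $\gamma_\ell=\xi_\ell/\hat n_\ell-\ell\xi_1/u$. The linearized flux is $a_\ell u\hat n_\ell(\gamma_\ell-\gamma_{\ell+1})$, so
\[
\langle B_\circ\xi,\xi\rangle_\circ=-\sum a_\ell u\hat n_\ell(\gamma_{\ell+1}-\gamma_\ell)^2,
\]
with the sum over the retained reactions.

For vectors in the range of $D\hat n$, $\gamma$ is constant on each well and zero on $W_0$. They are annihilated by $B_\circ$ and are orthogonal to $\cZ\cap\cH$. The range of $B_\circ$ lies in $\cZ$. So on $\cH$, $\Pi$ is an orthogonal projection commuting with $B_\circ$. For $\xi\in\cZ\cap\cH$, using $\gamma_1=0$,
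\[
\|\xi\|_\circ^2=\sum_k\sum_{\ell\in W_k}\xi_\ell(\gamma_\ell-\gamma_{L_k}).
\]
Two applications of the Cauchy--Schwarz inequality, and Lemma~\ref{l:land}(i), give
\[
\|\xi\|_\circ^2\le\sum_k\sum_{\ell\in W_k}\hat n_\ell(\gamma_\ell-\gamma_{L_k})^2\lesssim-\langle B_\circ\xi,\xi\rangle_\circ .
\]
Therefore
\begin{equation}\label{e:gap}
\|e^{tB_\circ}\|_\circ\le1,\qquad\|\Pi e^{tB_\circ}\|_\circ\le e^{-t/M^C}.
\end{equation}
For $\xi\in\cH$ we have $|\xi_\ell|\le\hat n_\ell^{1/2}\|\xi\|_\circ$. Since $\hat n_\ell\lesssim\tau$ at the endpoints $\ell\ne1$ of the wells, it follows that
\begin{equation}\label{e:BB}
|\xi|\lesssim\|\xi\|_\circ,\qquad|(B-B_\circ)\xi|\lesssim\tau^{1/2}\|\xi\|_\circ .
\end{equation}

{\bf Step 2.} Identify a vector of mass zero with its components $\xi_2,\dots,\xi_M$. Consider the birth-death process on $\{2,\dots,M\}$ with upward rates $a_\ell u$ ($\ell<M$) and downward rates $b_\ell$. Kill it when it jumps to $1$, at rate $K$ at size $M$, and at rate $1$ at each of $L_1,\dots,L_{N+1}$. We regard killing at $M$ as a jump to $M+1$. Let $B_\dagger$ be the forward generator. Then
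\begin{equation}\label{e:split}
B=B_\dagger+\Gamma+O_*(\tau),\qquad \Gamma\xi=\sum_{k=1}^{N+1}\xi_{L_k}e_{L_k}+\xi_1\varpi,
\end{equation}
where $\varpi$ is the partial derivative of the blocked vector field with respect to $n_1$. We have $\varpi_\ell\lesssim\hat n_\ell$ and $\hat n_{L_k}\approx1$. So $\Gamma$ takes values in $\cH$, and $\|\Gamma\xi\|_\circ\lesssim|\xi|$.

The process is reversible with weights $\pi_\ell$ and resistances $r_\ell$. If $L_k<\ell<L_{k+1}$, the mean time spent at $\ell$ before reaching $\{L_k,L_{k+1}\}$ is at most $\pi_\ell$ times the effective resistance from $\ell$ to this set. It is thus at most
\[
\pi_\ell\min\Bigl\{\sum_{L_k\le j<\ell}r_j,\ \sum_{\ell\le j<L_{k+1}}r_j\Bigr\}\lesssim1 .
\]
The last bound holds because $E$ first increases and then decreases, so that $r_j\lesssim r_\ell$ throughout one of the two sums. Each visit to one of $L_1,\dots,L_{N+1}$ ends in killing with probability at least $M^{-C}$. Hence the mean lifetime is $O_*(1)$ from every starting point. Markov's inequality and the Markov property give
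\begin{equation}\label{e:kill}
\|e^{tB_\dagger}\|\lesssim e^{-t/M^C}.
\end{equation}

{\bf Step 3.} Put
\[
U(t)=e^{tB_\dagger}+\int_0^te^{(t-t')B_\circ}\,\Gamma e^{t'B_\dagger}\,dt' .
\]
By \eqref{e:gap}--\eqref{e:kill}, for all $t\ge0$ and some $C_1$,
\[
\|U(t)\|\lesssim1,\qquad\|\Pi U(t)\|\lesssim e^{-t/M^{C_1}},\qquad U'=BU+O_*(\tau^{1/2}).
\]
Take $t_*=M^{C_1+1}$. Duhamel's formula gives $\|U(t)-e^{tB}\|\lesssim\tau^{1/2}\sup_{t'\le t_*}\|e^{t'B}\|$ for $t\le t_*$. So this supremum is at most $2\sup\|U\|$, and $e^{tB}=U(t)+O_*(\tau^{1/2})$ for $t\le t_*$. Both assertions follow.
\end{proof}

\subsection{Slow motion}

\begin{proposition}\label{p:red}
Let $n(t)$ solve \eqref{e:BD} with $n(0)=\hat n(\zeta_0)+\tau^{2/3}z_0$, where $\zeta_0\in\cK_0$, $z_0\in\cZ$ and $|z_0|\le1$. For large $M$ and $1\le s\le S$, we can write
\[
n(s/\tau)=\hat n(\zeta)+\tau^{2/3}z,\qquad z\in\cZ .
\]
As $M\to\infty$, $\zeta$ tends to the solution of \eqref{e:chain} at time $s$ with initial value $\zeta_0$, and $z$ tends to $0$. The convergence is uniform, together with any fixed number of derivatives in $(s,\zeta_0,z_0)$.
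\end{proposition}

\begin{proof}
We prove uniform estimates for complex data and then use Cauchy's inequalities. Let $\varrho=M^{-C_0}$. We allow complex $\zeta_0$ within $\varrho$ of $\cK_0$ and complex $z_0$ with $|z_0|\le2$. We also replace $F$ by $\lambda F$, where $\lambda\in\mathbb C$ and $|\lambda-1|\le\varrho$.

Choose $C_0$ large. By Duhamel's formula, Lemma~\ref{l:fast} then holds for $\lambda B$, with $\frac12$ in place of $\frac14$, whenever $\zeta$ is within $\varrho^{1/2}$ of $\cK$. Write $n(t)=\hat n(\zeta(t))+\xi(t)$. We work on the maximal interval in $[0,S/\tau]$ on which $\zeta$ stays within $\varrho^{1/2}$ of $\cK$ and $|\xi|\le\tau^{1/2}$.

{\bf Step 1.} Fix $t_0$, and evaluate $B$ and $\Pi$ at $\zeta(t_0)$. By \eqref{e:Fhat} and variation of constants, for $t\le t_*$,
\[
n(t_0+t)=\hat n(\zeta(t_0))+e^{t\lambda B}\xi(t_0)+O_*(\tau).
\]
The map $n\mapsto\xi$ has derivative $\Pi$ at $\hat n$, and second derivatives $O_*(1)$. Hence $\xi(t_0+t)=\Pi e^{t\lambda B}\xi(t_0)+O_*(\tau)$. Iterating over intervals of length $t_*$, we obtain
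\begin{equation}\label{e:xi}
|\xi(t)|\lesssim\tau+2^{-t/t_*}\tau^{2/3}.
\end{equation}

{\bf Step 2.} We replace the well contents by quantities whose derivatives can be computed more accurately. For $1\le k\le N+1$, let $\chi^k_\ell(u)$ vanish for $\ell\le L_{k-1}$ and for $\ell\ge L_{k+1}$, and let
\[
\chi^k_{\ell+1}-\chi^k_\ell=
\begin{cases}r_\ell/R_{k-1},&L_{k-1}\le\ell<L_k,\\ -r_\ell/R_k,&L_k\le\ell<L_{k+1}.\end{cases}
\]
Thus $\chi^k_{L_j}=\mathbf 1_{j=k}$. By Lemma~\ref{l:land}(i),(ii), for $\ell\in W_j$ and any two values $u,u'$ in the range covered by that lemma,
\begin{equation}\label{e:comm}
\bigl(\chi^k_\ell(u')-\mathbf 1_{j=k}\bigr)\hat n_\ell\lesssim\tau .
\end{equation}
Indeed, the first factor is $O_*(r_\ell/R_j)$ if $\ell>L_j$, and $O_*(r_\ell/R_{j-1})$ if $\ell<L_j$. The second is $O_*(\pi_\ell/\pi_{L_j})$. By Cauchy's inequality in $u'$, also $\hat n_\ell\,\D_u\chi^k_\ell\lesssim\tau$.

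Put $\tilde Y_k=\sum_\ell\chi^k_\ell(n_1)n_\ell$. By \eqref{e:xi} and \eqref{e:comm}, $\tilde Y_k=Y_k+O_*(\tau^{2/3})$. Summation by parts and \eqref{e:ohm} give the exact identity
\[
\frac{d\tilde Y_k}{dt}=\lambda(I_{k-1}-I_k)+\frac{dn_1}{dt}\sum_\ell n_\ell\,\D_u\chi^k_\ell(n_1),\qquad
I_k=\frac{\phi_{L_k}-\phi_{L_{k+1}}}{R_k(n_1)}.
\]
Both factors in the last term are $O_*(\tau+|\xi|)$, so that term is $O_*(\tau^{4/3})$. By Lemma~\ref{l:land}(ii) and Cauchy's inequality, $I_k=\hat I_k(\zeta)+O_*(\tau|\xi|+e^{-cM})$. Integrating, we get in the slow time
\[
Y_k(s)=Y_k(0)+\lambda\int_0^s\frac{\hat I_{k-1}-\hat I_k}{\tau}\,ds'+O_*(\tau^{1/3}).
\]

{\bf Step 3.} In the variables $LY/\delta$, the vector field of \eqref{e:red} has a Lipschitz constant bounded independently of $M$. By Gronwall's inequality, $\zeta$ differs by $O_*(\tau^{1/3})$ from the solution $\zeta^{\rm red}$ of the reduced system, multiplied by $\lambda$, with initial value $\zeta_0$. That solution stays within $O(\varrho)$ of $\cK$. Together with \eqref{e:xi}, this shows that the maximal interval is all of $[0,S/\tau]$.

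For $s\ge1$, both $\zeta-\zeta^{\rm red}$ and $z=\tau^{-2/3}\xi$ are $O_*(\tau^{1/3})$. They are holomorphic in $(\lambda,\zeta_0,z_0)$, and Cauchy's inequalities cost only powers of $M$. So their derivatives at real points obey the same bound. For real $\lambda$, multiplying the vector field by $\lambda$ amounts to replacing $s$ by $\lambda s$, so this covers derivatives in $s$. Finally, the flow of \eqref{e:red} converges to that of \eqref{e:chain} with all derivatives.
\end{proof}

\subsection{Proof of Theorem~\ref{t:univ}}
Let $\Psi$ now be the Poincar\'e map of Proposition~\ref{p:chain}. Apply Proposition~\ref{p:red} with $S=2q+3$, taking for $\cK_0$ a compact neighborhood in $\R\times(0,\infty)^N$ of the invariant manifold of $\Psi$. The orbits of the chain return to $\{v=-\frac12\}$ transversally at times near $q$. By the implicit function theorem, so do those of \eqref{e:BD} in the slow time. In the coordinates $(y,z)$ on this hyperplane, the resulting Poincar\'e maps converge smoothly to $(\Psi,0)$. By Lemma~\ref{l:pers} and Remark~\ref{r:real}(c), they realize $\cU$ for all large $M$.

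Each point of the new invariant manifold is the image of another one. So the functions $v(\cdot\,;x)$ on $[0,q+2]$ are translates of solutions observed during $[1,S]$. By Proposition~\ref{p:red} they converge in $C^1$ to those of the chain. The realization is therefore separated, and no orbit returns to $\iota(\cN)$ early.

It remains to check positivity. The orbits on the invariant manifold are bounded for all $t\in\R$, and $n_1$ stays close to $1$. Given $n_1(t)$, the vector $(n_2,\dots,n_M)$ solves the forward equation of a killed birth-death process, with the positive source $a_1n_1^2$ at size $2$. The rates are bounded above and below, so the evolution operator has positive entries and decays exponentially. Variation of constants from $t=-\infty$ shows that all $n_\ell$ are positive. \qed

\section{Convergence below the critical mass}\label{s:sub}

We now prove Theorem~\ref{t:conv}. It suffices to take any sequence of $\eps$-perturbations with $M\to\infty$ and $\eps\to0$, and to show that the conclusion holds from some term on. In this section $o(1)$ refers to that limit. All constants, and all $o(1)$ terms, are uniform over the solutions of mass $m$. Write $u=n_1$, and let $z\in(0,1)$ be determined by $\sum_\ell\ell\bar Q_\ell z^\ell=m$.

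\subsection{Bounds for large time}

\begin{lemma}\label{l:late}
Every nonnegative solution of mass $m$ satisfies
\[
\limsup_{t\to\infty}\,(|u-z|+MJ_M)=o(1).
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Atomization is weak on average. Indeed,
\[
\frac d{dt}\sum\ell^2n_\ell=2\sum_{\ell<M}\ell J_\ell-M(M-1)J_M .
\]
The first term on the right is at most $2m^2\max_{\ell\le M}a_\ell=o(M)$, and $\sum\ell^2n_\ell\le Mm$. Hence
\begin{equation}\label{e:atom}
\int_s^tMJ_M\le C+o(1)(t-s)\qquad(0\le s\le t).
\end{equation}

{\bf Step 2.} Let $\pi_\ell=Q_\ell z^\ell$, so that $e^{-C\ell}\le\pi_\ell\le Ce^{-c\ell}$. We use the free energy and dissipation of \cite{BCP},
\[
H=\sum_\ell\Bigl(n_\ell\log\frac{n_\ell}{\pi_\ell}-n_\ell+\pi_\ell\Bigr),\qquad
D=\sum_{\ell<M}J_\ell\log\frac{a_\ell un_\ell}{b_{\ell+1}n_{\ell+1}}\ge0 .
\]
The $\ell$th term of $H$ lies between $0$ and $C\ell n_\ell+\pi_\ell$, so $0\le H\le C$. Since $Q_Mu^M\le e^{CM}$ and $x\log(e^{-M}/x)\le e^{-M}$,
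\begin{equation}\label{e:dH}
H'=-D+J_M\log\frac{Q_Mu^M}{n_M}\le-D+CMJ_M+Ke^{-M}.
\end{equation}
With \eqref{e:atom}, this gives $\int_s^tD\le C+o(1)(t-s)$.

Suppose that states of mass $m$, taken along a subsequence, satisfy $D\to0$. Then $J_\ell\to0$ for each $\ell$. So each componentwise limit point has the form $\bar Q_\ell u_\infty^\ell$. Its mass is at most $m$, and hence $u_\infty\le z$.

Fix $z<z_1<z_2<1$. It follows that for some $d>0$, and from some term of the sequence on, $u\ge z_1$ implies $D\ge d$. Since $u\le m$,
\begin{equation}\label{e:uavg}
\int_s^tu\le z_1(t-s)+\frac md\int_s^tD\le C+(z_1+o(1))(t-s).
\end{equation}

{\bf Step 3.} By \eqref{h:rates}, there are $\gamma>0$ and $\ell_0\ge3$ such that $b_\ell/(a_{\ell-1}+\gamma)\ge z_2$ for $\ell\ge\ell_0$ and small $\eps$. Put $\psi_1=1$ and $\psi_{\ell+1}=(1+\gamma/a_\ell)\psi_\ell$. Then $\psi_\ell/\ell\to\infty$, because $a_\ell=o(\ell)$. The moment $\mu=\sum_{\ell\ge2}\psi_\ell n_\ell$ satisfies
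\[
\mu'\le\psi_2J_1+\gamma u\mu-\gamma\sum_{\ell\ge3}\frac{b_\ell}{a_{\ell-1}+\gamma}\psi_\ell n_\ell\le C+\gamma(u-z_2)\mu .
\]
By \eqref{e:uavg}, $\mu\le C$ for all large $t$. In particular $MJ_M\le CM/\psi_M=o(1)$ for large $t$.

{\bf Step 4.} States with $\mu\le C$ lose no mass in componentwise limits. So if such states satisfy $D\to0$, then $u_\infty=z$ in Step 2, and $H\to0$ by the bound on its terms. Hence for each $\eta>0$ there is $d>0$ such that, from some term of the sequence on, $\mu\le C$ and $H\ge\eta$ imply $D\ge d$. By \eqref{e:dH} and Step 3, $H'\le-d/2$ at all large times at which $H\ge\eta$. Thus $\limsup_{t\to\infty}H=o(1)$. The term $\ell=1$ of $H$ controls $|u-z|$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:conv}}
The nonnegative states of mass $m$ form a compact, convex, forward invariant set, so it contains an equilibrium $n^*$. At $n^*$ all fluxes have a common value $J^*>0$. By Lemma~\ref{l:late}, $u^*=n_1^*=z+o(1)$ and $J^*=o(1)$.

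Now put $\pi_\ell=Q_\ell(u^*)^\ell$, $w_\ell=a_\ell u^*\pi_\ell$ and $\phi_\ell=n^*_\ell/\pi_\ell$. Then $\phi_1=1$ and $\phi_\ell-\phi_{\ell+1}=J^*/w_\ell$. So $0<\phi_\ell\le1$, and $\phi_\ell\to1$ for each fixed $\ell$. Since $w_\ell/w_{\ell-1}=a_\ell u^*/b_\ell$ and $z<1$,
\begin{equation}\label{e:geo}
w_\ell\le Ce^{-c(\ell-j)}w_j\qquad(j\le\ell).
\end{equation}

Given a solution of mass $m$, set $h_\ell=(n_\ell-n^*_\ell)/\pi_\ell$ and $\Delta_\ell=h_{\ell+1}-h_\ell-h_1$. Also put $\gamma_\ell=h_\ell-\ell h_1=\sum_{j<\ell}\Delta_j$. By \eqref{e:geo} and Young's convolution inequality, $\sum w_\ell\gamma_\ell^2\le C\sum w_\ell\Delta_\ell^2$. Conservation of mass gives $h_1\sum\ell^2\pi_\ell=-\sum\ell\pi_\ell\gamma_\ell$. As $\pi_\ell\le Cw_\ell$, this implies $h_1^2\le C\sum w_\ell\gamma_\ell^2$. Therefore
\begin{equation}\label{e:poinc}
\sum_{\ell\le M}w_\ell h_\ell^2\le C\sum_{\ell<M}w_\ell\Delta_\ell^2 .
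\end{equation}

For $\ell<M$ we have the exact formula $J_\ell-J^*=w_\ell\bigl(-\Delta_\ell+h_1h_\ell-(1-\phi_\ell)h_1\bigr)$. Consequently
\begin{align*}
\frac12\frac d{dt}\sum\pi_\ell h_\ell^2
&=\sum_{\ell<M}(J_\ell-J^*)\Delta_\ell+K\pi_Mh_M(Mh_1-h_M)\\
&\le-\frac12\sum w_\ell\Delta_\ell^2+h_1^2\sum w_\ell h_\ell^2+h_1^2\Bigl(\sum w_\ell(1-\phi_\ell)^2+KM^2\pi_M\Bigr).
\end{align*}
The last bracket is $o(1)$ by \eqref{e:geo} and dominated convergence. For large $t$, $h_1=o(1)$ by Lemma~\ref{l:late}. So \eqref{e:poinc} lets us absorb both error terms, and for large $t$
\[
\frac d{dt}\sum\pi_\ell h_\ell^2\le-c\sum\pi_\ell h_\ell^2 .
\]
Every solution of mass $m$ thus converges exponentially to $n^*$, which is therefore the only equilibrium of that mass. \qed

\end{document}
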